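# The structure of tame coalgebras, and the tame–wild dichotomy for finitely generated algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the dual algebra of any basic tame coalgebra is nodal modulo an ideal that is finite-dimensional between any two vertices. In particular, a tame pseudocompact algebra with finitely many simple modules is noetherian and finite over its centre. We deduce that every basic tame coalgebra is the path coalgebra of a quiver with relations, which answers a question of Jara, Merino and Navarro. We also extend Drozd's tame–wild theorem to all finitely generated algebras, fixing only the dimension of the modules and not their composition factors.

## 1. Introduction

Throughout, $K$ is an algebraically closed field of any characteristic, and "tame" includes "representation-finite". A coalgebra is *tame* [S1] if, for each choice of composition factors, almost all finite-dimensional indecomposable comodules lie in finitely many one-parameter families.

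### Previous results

*Dichotomy.* Drozd [D1] proved that a finite-dimensional algebra is either tame or wild. Simson [S3] extended this to computable coalgebras, and Iovanov [Io] to all coalgebras. For an infinite-dimensional algebra, Iovanov's theorem concerns modules with prescribed composition factors. It does not control families in which the composition factors move.

*Structure.* Ringel [Ri] determined the tame complete local algebras. Drozd [D2] proved that a complete algebra which is finite over a noetherian centre and has no minimal submodules is tame exactly when it is nodal. Outside that class, the tame infinite-dimensional algebras were not known even for two simple modules [BDF, Introduction].

*Presentations.* For a quiver $Q$ and an ideal $\Omega\subseteq KQ_{\ge2}$ of its path algebra, put $C(Q,\Omega)=\Omega^\perp$, a subcoalgebra of the path coalgebra. Simson [S1] asked whether every basic coalgebra has this form. He proved it when there are finitely many paths between any two vertices [S2]. Jara, Merino and Navarro found wild counterexamples [JMN1]. They then asked whether every basic *tame* coalgebra has this form, and proved it for acyclic quivers [JMN2, Question 1.1 and §7].

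### New results

Let $C$ be a basic coalgebra. Its dual $A=C^*$ is pseudocompact, and $1=\sum_{i\in I}e_i$ with orthogonal primitive idempotents $e_i$. The set $I$ may be infinite.

A *connected hereditary order* is an algebra Morita equivalent to the completed path algebra of an oriented cycle. Call a basic pseudocompact algebra $B$ **nodal** if it is a closed subalgebra of a product $H=\prod_b H_b$ of connected hereditary orders, with
$$\operatorname{rad}B=\operatorname{rad}H,\qquad \dim_K (H/\operatorname{rad}H)e\le 2$$
for every primitive idempotent $e\in B$. The product may be infinite or empty. For finite products this is Drozd's notion. Concretely, one takes a disjoint union of oriented cycles, glues some vertices in pairs, and doubles some of the others; see [BD, §1].

**Theorem A.** *Let $C$ be a basic tame coalgebra and $A=C^*$. There is a unique closed ideal $N\subseteq A$ such that $A/N$ is nodal and $\dim_K e_iNe_j<\infty$ for all $i,j$.*

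*If $I$ is finite, there is a central element $z\in\operatorname{rad}A$ with $zN=0$ such that $A$ is a finitely generated $K[[z]]$-module. In particular, $A$ is noetherian.*

Thus the finiteness hypothesis in [D2] is a consequence of tameness. The theorem does not describe $N$, which can be any basic finite-dimensional tame algebra.

**Theorem B.** *Every basic tame coalgebra is isomorphic to $C(Q,\Omega)$ for a quiver with relations $(Q,\Omega)$. If there are finitely many simple comodules, one can take $Q$ finite, $\Omega$ finitely generated, and $KQ/\Omega$ finite over a central subalgebra $K[z]$.*

**Theorem C.** *Let $R$ be any finitely generated $K$-algebra. Exactly one of the following holds.*

- **(T)** *For each $d$ there are finitely many smooth affine curves $Y$, each with a representation $R\to M_d(K[Y])$, such that every indecomposable $R$-module of dimension $d$ is isomorphic to a specialization of one of them.*
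- **(W)** *$R$ has a wild finite-dimensional quotient algebra.*

Theorem C applies, for example, to every finitely generated group. Non-rational curves are needed, as the coordinate ring of an affine elliptic curve shows. Finite generation is also needed. The algebra of eventually constant sequences in $K$ is tame in the sense of [Io], but satisfies neither (T) nor (W).

The reduction to one and two vertices follows the localization idea of [JMN2]. The key new step is §5: between two vertices, an infinite-dimensional space of paths is generated, up to finite codimension, by paths that go there, back, and there again. This yields noetherianity and then a large centre.

## 2. Conventions and quoted results

Call a pseudocompact algebra *tame* if all its quotients by open ideals are tame. We use the following results.

**(F1)** A finite-dimensional algebra is tame or wild, and not both [D1]. Tameness passes to quotients, to the opposite algebra, to Morita equivalent algebras, and to corners $e\Lambda e$ (for corners see also [JMN2, §5]). Hence tameness of a pseudocompact algebra passes to corners and to quotients by closed ideals.

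**(F2)** A coalgebra is tame if and only if all its finite-dimensional subcoalgebras are tame [Io, §2]; the "only if" part is due to Simson. Thus $C$ is tame if and only if $C^*$ is tame.

**(F3)** For $(\alpha,\beta)\ne(0,0)$, the algebra
$$K\langle x,y\rangle/\big(y^2,\ \alpha xy+\beta yx,\ (x,y)^3\big)$$
is wild [Ri].

**(F4)** Let $B$ be a basic algebra that is free of finite rank over a central subalgebra $K[[u]]$. Then $B$ is tame if and only if it is nodal [D2]; see [BD, §1] for the statement. In that case $B\subseteq H\subseteq B[u^{-1}]$. In particular $B[u^{-1}]$ is semisimple, which is not assumed in advance.

We also use four standard properties of a connected hereditary order $H$. They can be read off from the oriented cycle.

- **(H1)** The centre of $H$ is $K[[u]]$, where $u$ corresponds to the sum of the paths going once round the cycle. The order $H$ is free of finite rank over $K[[u]]$, and $H[u^{-1}]$ is a matrix algebra over $K((u))$.
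- **(H2)** For each nonzero idempotent $\varepsilon$, the corner $\varepsilon H\varepsilon$ is a connected hereditary order, and $uH\subseteq H\varepsilon H$.
- **(H3)** $H=\{q\in H[u^{-1}]:q\operatorname{rad}H\subseteq\operatorname{rad}H\}$.
- **(H4)** Path length gives a grading $H=\prod_{d\ge0}H_d$ with finite-dimensional components. Here $H_0$ is semisimple, $H_d=H_1^d$ for $d\geq1$, and $\operatorname{rad}^nH=\prod_{d\ge n}H_d$.

Continuous linear maps between pseudocompact vector spaces have closed images, and closed subspaces of finite codimension are open. We write $A_{ij}=e_iAe_j$, and $J$ for the radical of the algebra under discussion.

## 3. Counting parameters

The counts in this section are of a standard kind. For a finitely generated algebra $R$, let $\operatorname{Rep}_d(R)$ be the affine variety of homomorphisms $R\to M_d(K)$. Finite-dimensional tame algebras satisfy (T), since a single module is a constant family.

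**Lemma 1.** *Suppose $R$ satisfies* (T). *Let $Z\to\operatorname{Rep}_d(R)$ be a morphism such that the preimage of each isomorphism class has dimension at most $r$. Then $\dim Z\le r+d$. In particular, $R$ does not satisfy* (W).

*Proof.* Taking direct sums gives a variety $W$ of dimension at most $d$ and a morphism $W\to\operatorname{Rep}_d(R)$ whose image meets every isomorphism class. The set of pairs $(z,w)\in Z\times W$ giving isomorphic modules is constructible. It maps onto $Z$, and its fibres over $W$ have dimension at most $r$. This proves the inequality.

Under (W) there is an $R$-$K\langle x,y\rangle$-bimodule, free of some finite rank $c$ over $K\langle x,y\rangle$, whose tensor functor reflects isomorphism classes. Taking $Z=M_n(K)^2$ gives $2n^2\le n^2+cn$ for all $n$, which is impossible. ∎

**Lemma 2.** *Let $\Lambda$ be basic, finite-dimensional and tame. Let $V\subseteq J$ be an ideal with $JV=VJ=0$. In the matrix $(\dim e_iVe_j)$, the squares of the entries in any row or column have sum at most $4$.*

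*Proof.* Fix $i$, and put $v_j=\dim e_jVe_i$ and $P=(\Lambda e_i)^{2n}$. Choose subspaces $U_j\subseteq(e_jVe_i)^{2n}$ of dimension $nv_j$. Their sum $U$ is a submodule of $JP$. As the $U_j$ range over open cells of Grassmannians, the modules $P/U$ form a family of dimension $n^2\sum_j v_j^2$.

An isomorphism $P/U\cong P/U'$ lifts to an automorphism of $P$ carrying $U$ to $U'$. Since $VJ=0$, the group $\operatorname{Aut}P$ acts on $VP$ through $GL_{2n}(K)$. Lemma 1 gives
$$n^2\sum_j v_j^2\le4n^2+2n\dim\Lambda .$$
Let $n\to\infty$. For rows, use the opposite algebra. ∎

Consequently a basic tame pseudocompact algebra satisfies $\dim e_i(J/\overline{J^2})e_j\le2$. If $I$ is finite, the algebra is a quotient of the completed path algebra of a finite quiver. Its topology is then $J$-adic, and Lemma 2 gives:

**(∗)** *For $n\ge1$, every entry of the matrix $\big(\dim e_i(J^n/J^{n+1})e_j\big)$ is at most $2$. An entry equal to $2$ is the only nonzero entry in its row and in its column.*

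## 4. One vertex

The next proposition is essentially contained in Ringel's classification [Ri]. We give a short proof from (F3).

**Proposition 3.** *An infinite-dimensional local tame pseudocompact algebra $A$ has a finite-dimensional ideal whose quotient is one of*
$$K[[x]],\qquad K[[x,y]]/(xy),\qquad K\langle\langle x,y\rangle\rangle/(x^2,y^2).\tag{1}$$

*Proof.* Let $G=\bigoplus_nJ^n/J^{n+1}$. By (∗), $\dim G_n\in\{1,2\}$ for all $n\ge1$.

**Case 1: $\dim G_n=1$ for some $n\ge1$.** Order the words of each length in a basis of $G_1$ lexicographically. Call a word *normal* if its value in $G$ is not a linear combination of smaller words of the same length. The normal words form a basis of $G$, and subwords of normal words are normal.

Let $w$ be the only normal word of length $n$. A normal word of length $n+1$ begins and ends with $w$, so it is a power of a single letter $x$. Hence $x^m$ is the only normal word of length $m$ for every $m\ge n$. Lifting $x$ to $A$, we get $J^n=x^nK[[x]]$.

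Left multiplication on this free right $K[[x]]$-module of rank one gives a homomorphism $A\to K[[x]]$ that is the identity on $K[[x]]$. Its kernel is finite-dimensional, because $K[[x]]$ has finite codimension in $A$.

**Case 2: $\dim G_n=2$ for all $n\ge1$.** The space $W\subseteq G_1\otimes G_1$ of quadratic relations has dimension $2$. Since $K$ is algebraically closed, $W$ contains a tensor of rank one.

Suppose first that $W$ contains a nonzero square $y^2$. Extend $y$ to a basis $x,y$ of $G_1$, and write a second relation as $\gamma x^2=\alpha xy+\beta yx$. If $\gamma=0$, then $A/J^3$ is wild by (F3). So we may take $\gamma=1$. Then $xyx$ and $yxy$ span $G_3$ and hence form a basis. Now
$$x\cdot x^2=\beta\,xyx+\alpha\beta\,yxy,\qquad x^2\cdot x=\alpha\,xyx+\alpha\beta\,yxy .$$
Thus $\alpha=\beta$ and $(x-\alpha y)^2=0$. After a change of basis, $W=\langle x^2,y^2\rangle$.

Suppose next that $W$ contains no nonzero square. Then $W=\langle xy,r\rangle$ for some basis $x,y$, with $r=\alpha x^2+\beta yx+\gamma y^2$. The cubic part of $K\langle x,y\rangle/(xy)$ has basis $x^3,yx^2,y^2x,y^3$. In it, $xr,ry,rx,yr$ span the same space as
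$$\alpha x^3,\quad\gamma y^3,\quad\beta yx^2+\gamma y^2x,\quad\alpha yx^2+\beta y^2x .$$
This space must have dimension $2$. If $\alpha\gamma\ne0$, its dimension is at least $3$. If exactly one of $\alpha,\gamma$ is nonzero, then $\beta\ne0$ because $r$ is not a square, and the dimension is $3$. Hence $W=\langle xy,yx\rangle$.

Comparing dimensions, $G$ is $K[x,y]/(xy)$ or $K\langle x,y\rangle/(x^2,y^2)$. It remains to lift the relations. Choose lifts $x,y\in J$.

For the first algebra, suppose $xy,yx\in J^n$ with $n\ge3$. Write
$$xy\equiv ax^n+by^n,\qquad yx\equiv a'x^n+b'y^n\pmod{J^{n+1}}.$$
Computing $xyx$ and $yxy$ in two ways modulo $J^{n+2}$ gives $a=a'$ and $b=b'$. Replace $x,y$ by $x-by^{n-1}$ and $y-ax^{n-1}$. Both products then lie in $J^{n+1}$.

For the second algebra, suppose $x^2\in J^n$ with $n\ge3$. The class of $x^2$ in $G_n$ commutes with $x$. Using the basis of alternating words, one sees that the centralizer of $x$ in $G_n$ is spanned by $xv+vx$, where $v=yxy\cdots$ has length $n-1$. So $x^2\equiv a(xv+vx)\pmod{J^{n+1}}$ for some $a\in K$, and $(x-av)^2\in J^{n+1}$. Treat $y$ in the same way.

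In both cases the successive corrections converge. We obtain a continuous homomorphism to $A$ from the corresponding algebra in (1). It is an isomorphism on associated graded algebras, hence an isomorphism. ∎

The algebras (1) are free of finite rank over a central $K[[t]]$, where $t$ is $x$, $x+y$ and $xy+yx$ respectively. Inverting $t$ gives
$$K((x)),\qquad K((x))\times K((y)),\qquad M_2(K((t))).\tag{2}$$
For the last algebra, use $x\mapsto tE_{12}$ and $y\mapsto E_{21}$.

**Lemma 4.** *Let $A$ be an algebra with $\bigcap_nJ^n=0$, and let $N$ be a finite-dimensional ideal. If $u\in J$ is central modulo $N$, then some power $z=u^m$ is central in $A$ and satisfies $zN=0$.*

*Proof.* Choose $m\geq1$ with $J^m\cap N=0$. Both $[u^m,A]$ and $u^mN$ lie in this intersection. ∎

Hence every local tame pseudocompact algebra is a finitely generated $K[[t]]$-module for some central $t$ in its radical, and so is noetherian. In the finite-dimensional case we take $t=0$.

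## 5. Two vertices

In this section $A$ is basic, tame and pseudocompact, and $I=\{1,2\}$.

**Proposition 5.** *If $A_{21}=0$, then $A_{12}$ is finite-dimensional.*

*Proof.* Suppose $M=A_{12}$ is infinite-dimensional, and put $a_{ij}=\dim e_i(J/J^2)e_j$. Then $a_{12}\ge1$ and $a_{11}+a_{22}\ge1$. By (∗), $a_{12}=1$ and $a_{11},a_{22}\le1$. So $A$ is a quotient of the completed path algebra
$$\begin{pmatrix}K[[s]]&K[[s,t]]\\0&K[[t]]\end{pmatrix},$$
and $M=K[[s,t]]/\mathfrak a$ for an ideal $\mathfrak a$ of infinite codimension. This ideal is contained in a prime $(f)$ of height one. Passing to a quotient of $A$, we may assume $M=K[[s,t]]/(f)$.

Suppose $f\in(s,t)^2$. Then $\dim e_1(J^2/J^3)e_2=2$. At least one of $A_{11},A_{22}$ is infinite-dimensional, so $J^2/J^3$ also has a nonzero diagonal component. This contradicts (∗).

Thus $f$ has a nonzero linear term. Replacing $A$ by its opposite if necessary, we may assume $(f)=(t-\varphi)$ with $\varphi\in sK[[s]]$. Then $M=K[[s]]$ and $A_{11}=K[[s]]$.

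If $\varphi\ne0$, then $A_{22}=K[[t]]$. The element $u=\operatorname{diag}(\varphi,t)$ is central, and $A$ is free of finite rank over $K[[u]]$. But $M[u^{-1}]$ is a nonzero nilpotent ideal of $A[u^{-1}]$. This contradicts (F4).

If $\varphi=0$, then $A$ has the quotient
$$\begin{pmatrix}K[[s]]&K[[s]]\\0&K\end{pmatrix}.$$
Each $n$-dimensional subspace of $K[s]/(s^{2n})$ defines a module of dimension $3n$ over this quotient. For fixed $n$, these are modules over a single finite-dimensional quotient of $A$. They form a family of dimension $n^2$, whose isomorphism classes are the orbits of the unit group of $K[s]/(s^{2n})$. Lemma 1 gives $n^2\le2n+3n$, which fails for $n=6$. ∎

**Proposition 6.** *In general, $A_{12}/A_{12}A_{21}A_{12}$ is finite-dimensional. Moreover, $A_{12}$ is finitely generated both as a left $A_{11}$-module and as a right $A_{22}$-module.*

*Proof.* Put $M=A_{12}$ and $M'=A_{21}$. All products below are algebraic, with no closure taken. The algebras $A_{11}$ and $A_{22}$ are noetherian by §4. Hence their ideals $MM'$ and $M'M$ are finitely generated on each side, and therefore closed.

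Write $MM'=\sum_{k=1}^r m_km_k'A_{11}$ with $m_k\in M$ and $m_k'\in M'$. Then
$$MM'M=\sum_{k=1}^r m_km_k'M\subseteq\sum_{k=1}^r m_kA_{22}.\tag{3}$$
The equality shows that $MM'M$ is closed. So
$$\begin{pmatrix}MM'&MM'M\\M'&M'M\end{pmatrix}$$
is a closed ideal of $A$, contained in $J$. Proposition 5, applied to the quotient, shows that $M/MM'M$ is finite-dimensional. By (3), $M$ is finitely generated over $A_{22}$. The statement over $A_{11}$ is symmetric. ∎

## 6. Proof of Theorem A

Let $A=C^*$. By (F1) and (F2), the results of §§4–5 apply to all corners of $A$ at one or two vertices. For each $i$, let $t_i\in\operatorname{rad}A_{ii}$ be the central element obtained in §4. By Proposition 6, $A_{ij}$ is finitely generated over $K[[t_i]]$ on the left and over $K[[t_j]]$ on the right.

**Step 1: the ideal $N$.** Let $N_{ij}\subseteq A_{ij}$ consist of the elements killed on the left by a power of $t_i$. It is a finite-dimensional sub-bimodule, so a power of $t_j$ kills it on the right. By symmetry, $N_{ij}$ is also the set of elements killed on the right by a power of $t_j$. It is the largest finite-dimensional sub-bimodule of $A_{ij}$.

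The two descriptions give $N_{ij}A_{jk}\subseteq N_{ik}$ and $A_{ki}N_{ij}\subseteq N_{kj}$. Hence $N=\prod_{i,j} N_{ij}$ is a closed ideal of $A=\prod_{i,j}A_{ij}$.

Put $B=A/N$ and discard the indices with $e_i\in N$. Each $B_{ii}$ is one of the algebras (1). Each $B_{ij}$ is free of finite rank over $K[[t_i]]$ and over $K[[t_j]]$. For a finite set $X$ of indices, write $e_X=\sum_{i\in X}e_i$ and $B_X=e_XBe_X$.

**Step 2: $B_X$ has a semisimple ring of fractions.** The element $w=\sum_{i\in X}t_i$ is a non-zero-divisor in $B_X$. The bimodule $B_{ij}/t_iB_{ij}$ is finite-dimensional, so it is killed by a power of $t_j$. Together with the symmetric statement, this gives
$$B_Xw^m\subseteq wB_X,\qquad w^mB_X\subseteq B_Xw$$
for some $m$. Thus the powers of $w$ form an Ore set.

Put $\widetilde B=\widetilde B_X=B_X[w^{-1}]$. Each $\widetilde B_{ij}$ is finite-dimensional over $K((t_i))$, so $\widetilde B$ is artinian. Each $\widetilde B_{ii}$ is one of the semisimple algebras (2), so $e_i(\operatorname{rad}\widetilde B)e_i=0$.

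For $i\ne j$, Proposition 6 gives
$$\widetilde B_{ij}=\widetilde B_{ij}\widetilde B_{ji}\widetilde B_{ij}.$$
The ideal $\widetilde B_{ij}\widetilde B_{ji}$ of the semisimple algebra $\widetilde B_{ii}$ has an identity element $\varepsilon$. By the last equation, $\varepsilon$ acts as the identity on $\widetilde B_{ij}$. For $r\in e_i(\operatorname{rad}\widetilde B)e_j$ we get
$$r=\varepsilon r\in\widetilde B_{ij}(\widetilde B_{ji}r)\subseteq\widetilde B_{ij}\,e_j(\operatorname{rad}\widetilde B)e_j=0 .$$
Hence $\widetilde B$ is semisimple.

**Step 3: $B_X$ is nodal.** Write $\widetilde B=\prod_bS_b$ with each $S_b$ simple. The nonzero corners $e_iS_be_i$ are exactly the simple factors of $\widetilde B_{ii}$. By (2), $S_b$ is a matrix algebra over a Laurent series field $F_b$. Whenever $e_iS_be_i\ne0$, multiplication by $e_i$ identifies $F_b$ with the centre of $e_iS_be_i$.

The valuation ring of $K((v))$ is determined by the field structure. Its units are the nonzero elements that have an $n$-th root for every $n$ invertible in $K$, and these units generate it as a ring. So the identifications above all induce the same valuation on $F_b$.

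Choose uniformizers $u_b\in F_b$ and put $u=\sum_b u_b$. This element is central and invertible in $\widetilde B$. The components of $ue_i$ are uniformizers in the centre of $\widetilde B_{ii}$. In each of the three cases (1), such an element lies in $\operatorname{rad}B_{ii}$, and $B_{ii}$ is finite over $K[[ue_i]]$.

It follows that $u\in\operatorname{rad}B_X$, that $B_X$ is free of finite rank over $K[[u]]$, and that $\widetilde B=B_X[u^{-1}]$. Since $B_X$ is tame, (F4) shows that it is nodal. Let $H_X\subseteq\widetilde B_X$ be the corresponding product of hereditary orders.

**Step 4: passage to all vertices.** For $X\subseteq Y$ we have $\widetilde B_X=e_X\widetilde B_Ye_X$. By (H2), $e_XH_Ye_X$ is a product of connected hereditary orders. Its radical is $\operatorname{rad}B_X$, so (H3) gives $H_X=e_XH_Ye_X$.

Each simple factor of $\widetilde B_X$ is a corner of a unique simple factor of $\widetilde B_Y$. We can therefore label the factors compatibly for all $X$, identify their centres, and choose the $u_b$ compatibly. Let $X_b$ be the set of $i$ such that $e_i$ has a nonzero component in the factor labelled $b$. By (2), each $i$ lies in at most two of the sets $X_b$.

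We claim that each $X_b$ is finite. Fix $i\in X_b$ and put $c=u_b^3e_i$, a nonzero element of $B_{ii}$. For $j\in X_b$, let $H'$ be the $b$-factor of $H_{\{i,j\}}$. We have $u_bH'\subseteq\operatorname{rad}H'\subseteq B$, so (H2) gives
$$c\in(u_bH')\,e_j\,(u_bH')\subseteq Be_jB .$$
Choose an open ideal of $B$ that does not contain $c$. It contains no $e_j$ with $j\in X_b$. But an open ideal contains all but finitely many $e_j$. This proves the claim.

Let $H_b$ be the $b$-factor of $H_X$ for any finite $X\supseteq X_b$; it does not depend on $X$. Put $H=\prod_bH_b$. The product of the inclusions $B_{ij}\subseteq\bigoplus_be_iH_be_j$ is a closed embedding $B\to H$. It is multiplicative on the dense subspace $\bigoplus B_{ij}$, hence on $B$.

The equalities $e_i(\operatorname{rad}B)e_j=e_i(\operatorname{rad}H)e_j$ hold because they hold in finite corners. The inequality $\dim(H/\operatorname{rad}H)e_i\le2$ can be checked in $H_X$, where $X$ contains every $X_b$ with $i\in X_b$. So $B$ is nodal.

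**Step 5: the remaining assertions.** Let $N'$ be another ideal with the stated properties. Step 1 gives $N'\subseteq N$. Suppose $0\ne a\in e_i(N/N')e_j$. In the nodal algebra $A/N'$, choose a hereditary factor in which $a$ has a nonzero component, and let $u'$ be its central uniformizer. The elements $(u')^ka$, $k\ge1$, are linearly independent and lie in $e_i(N/N')e_j$. This is impossible, so $N'=N$.

If $I$ is finite, then $N$ is finite-dimensional. Lift the element $u$ of Step 3 to $J$ and apply Lemma 4. This gives the required $z$. If $B=0$, take $z=0$. ∎

For finite $I$, the proof also gives an isomorphism of $K[[z]]$-algebras
$$A[z^{-1}]\cong\prod_bM_{n_b}\big(K((u_b))\big),\qquad z\mapsto(u_b^m)_b .\tag{4}$$
By Morita equivalence, every tame pseudocompact algebra $A$ with finitely many simple modules, basic or not, has a central $z\in J$ such that $A/zA$ is finite-dimensional and (4) holds.

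## 7. Proof of Theorem B

Keep the notation of §6. Grade each $H_b$ as in (H4). After conjugating the grading by a unit in $1+\operatorname{rad}H_b$, we may assume that the images of the $e_i$ have degree zero. Since $\operatorname{rad}B=\operatorname{rad}H$, we obtain decompositions
$$B_{ij}=\prod_{d\ge0}B_{ij,d},\qquad B_{ij,0}=\delta_{ij}Ke_i,\qquad B_{ij,d}=\bigoplus_be_iH_{b,d}e_j\quad(d\ge1).$$
They are compatible with multiplication, and every $B_{ij,d}$ is finite-dimensional.

Let $Q$ have vertex set $I$ and $\dim e_i(J/\overline{J^2})e_j\le2$ arrows from $j$ to $i$. Represent these arrows by elements of $e_iJe_j$ whose classes form a basis modulo $\overline{J^2}$. The ideal $\overline{J^2}$ maps onto the part of $B$ of degree at least $2$. We may therefore choose the representatives so that **their images in $B$ are homogeneous of degree one**, possibly zero.

Let $\widehat{KQ}$ be the dual of the path coalgebra, that is, the algebra of arbitrary linear combinations of paths, with the product topology. In any quotient of $A$ by an open ideal, almost all paths evaluate to zero. So our choice defines a continuous surjection
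$$\pi:\widehat{KQ}\to A,$$
whose kernel involves only paths of length at least $2$. Dually, $C\cong(\ker\pi)^\perp$.

Put $\Omega=KQ\cap\ker\pi$. It suffices to show that $\Omega$ is dense in $\ker\pi$, since then $(\ker\pi)^\perp=\Omega^\perp=C(Q,\Omega)$.

Fix $i,j$, and write $e_i\widehat{KQ}e_j=\prod_dP_d$ according to path length. Let $L\subseteq L'$ be the kernels of the maps from this space to $A_{ij}$ and to $B_{ij}$. By the choice of representatives,
$$L'=\prod_dL'_d,\qquad L'_d=\ker(P_d\to B_{ij,d}).$$
Finite linear combinations of paths are dense in $P_d$. Since $B_{ij,d}$ is finite-dimensional, $L'_d$ is open in $P_d$, so $KQ\cap L'_d$ is dense in $L'_d$. Hence $KQ\cap L'$ is dense in $L'$.

Next, $L'/L\cong N_{ij}$ is finite-dimensional, so $L$ is open in $L'$. Hence $KQ\cap L$ is dense in $L$. As this holds for all $i,j$, the ideal $\Omega$ is dense in $\ker\pi$.

Now let $I$ be finite, and put $R=\pi(KQ)\cong KQ/\Omega$. The image of $R$ in $B$ is $\bigoplus_{i,j,d} B_{ij,d}$. This algebra is finite over $K[u]$, where $u$ is the sum of the homogeneous central elements in (H1). Lift $u$ to $R\cap J$ and apply Lemma 4. Since $R\cap N$ is finite-dimensional, $R$ is finite over a central $K[z]$.

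Such an algebra is finitely presented. One takes $z$ and finitely many module generators, subject to the centrality of $z$, finitely many module relations, and a multiplication table. So $\Omega$ is finitely generated. ∎

**Remark.** For acyclic $Q$, it is shown in [JMN2] that a tame admissible subcoalgebra of $KQ$ is *equal* to some $C(Q,\Omega)$. This fails when $Q$ has cycles, so the choice of embedding above is necessary.

For an example, take $f\in x^2K[[x]]$ transcendental over $K(x)$, and put $y'=y-f$. The closed ideal $(xy',y'x)$ of $K\langle\langle x,y\rangle\rangle$ has a nodal, hence tame, quotient. The commutative image of any polynomial in this ideal vanishes at $y=f(x)$, so it is zero. The commutative image of $xy'$ is not zero. Thus polynomials are not dense in the ideal.

## 8. Proof of Theorem C

By Lemma 1, (T) and (W) exclude each other. Assume that $R$ is finitely generated and that all its finite-dimensional quotients are tame. We prove (T).

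Let $\Sigma$ be a finite set of finite-dimensional simple modules, and let $\mathfrak a_\Sigma$ be the intersection of their annihilators. Since $R$ is finitely generated, every power of $\mathfrak a_\Sigma$ has finite codimension. So
$$\widehat R_\Sigma=\varprojlim_k R/\mathfrak a_\Sigma^k$$
is a tame pseudocompact algebra with finitely many simple modules, and (4) applies to it.

We first show that a simple module which moves in a family has almost no extensions. Put $O=K[[v]]$, $F=K((v))$ and $R_F=R\otimes_KF$.

**Lemma 7.** *Let $\rho:R\to M_p(O)$ and $\sigma:R\to M_q(O)$ be representations whose reductions modulo $v$ are simple. Suppose that $\rho(R)$ or $\sigma(R)$ is infinite-dimensional over $K$. Then the $R_F$-modules $U=F^p$ and $V=F^q$ satisfy*
$$\dim_F\operatorname{Ext}^1_{R_F}(U,V)\le\dim_F\operatorname{Hom}_{R_F}(U,V).$$

*Proof.* By Burnside's theorem and Nakayama's lemma, $U$ and $V$ are absolutely simple. Choose extensions $E_1,\dots,E_r$ representing a basis of the Ext space. Put $E=U\oplus V\oplus E_1\oplus\dots\oplus E_r$, and let $\Gamma$ be the image of $R_F$ in $\operatorname{End}_F(E)$.

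Since $R$ is finitely generated, the defining cocycles become integral after multiplication by a power of $v$. So $E$ contains an $R$-stable $O$-lattice $L$ such that all composition factors of $L/vL$ lie in the set $\Sigma$ of the two reductions. Each $L/v^kL$ is killed by a power of $\mathfrak a_\Sigma$. The action of $R$ therefore extends continuously to $\widehat R_\Sigma$. Since $F$-subspaces of $\operatorname{End}_F(E)$ are closed, the image of $\widehat R_\Sigma$ lies in $\Gamma$.

Take $z\in\widehat R_\Sigma$ as in (4). Its image is central in $\Gamma$, so it acts on $U$ and $V$ by scalars $\lambda,\mu\in F$. These are not both zero, because $\widehat R_\Sigma/z\widehat R_\Sigma$ is finite-dimensional over $K$.

If $\lambda\ne\mu$, the eigenspaces of $z$ split every $E_k$, so $r=0$.

If $\lambda=\mu\neq0$, then $z$ is invertible in $\Gamma$. We get a homomorphism
$$\prod_bM_{n_b}\big(K((u_b))\big)\to\Gamma$$
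whose image spans $\Gamma$ over $F$. By continuity, the image of $K[[z]]$ lies in $F[z]$. So does $z^{-1}$, since $\Gamma$ is finite-dimensional over $F$. In the $b$-th factor we have $z=u_b^m$ and $K((u_b))=K((z))[u_b]$. Hence $\Gamma$ is generated over $F$ by the images of the matrix units and the $u_b$.

Thus $\Gamma$ is a quotient of $\prod_bM_{n_b}(F[\xi])$, where $\xi$ is an indeterminate. Over the latter algebra, any two finite-dimensional simple modules satisfy $\dim\operatorname{Ext}^1=\dim\operatorname{Hom}$. The $E_k$ are linearly independent extensions of $\Gamma$-modules, so $r\le\dim_F\operatorname{Hom}_{R_F}(U,V)$. ∎

Call a pair $(S,S')$ of finite-dimensional simple $R$-modules *exceptional* if
$$\dim\operatorname{Ext}^1_R(S,S')>\dim\operatorname{Hom}_R(S,S').$$

**Lemma 8.** *For given dimensions $p,q$, there are only finitely many exceptional pairs up to isomorphism.*

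*Proof.* Let $X\subseteq\operatorname{Rep}_p(R)\times\operatorname{Rep}_q(R)$ be the open set of pairs of simple modules. Let $\operatorname{Der}(S,S')$ be the space of derivations $R\to\operatorname{Hom}_K(S,S')$. Then
$$\dim\operatorname{Ext}^1(S,S')-\dim\operatorname{Hom}(S,S')=\dim\operatorname{Der}(S,S')-pq .\tag{5}$$
A derivation is determined by its values on the generators of $R$. These values are subject to linear equations whose coefficients are regular functions on $X$. So the exceptional pairs form a closed subset $X'\subseteq X$, defined by the vanishing of minors. The same minors express the same inequality over any extension field of $K$.

Each isomorphism class is closed in $X$, since simple modules are isomorphic exactly when there is a nonzero homomorphism between them. Suppose $X'$ contains infinitely many classes. Then some irreducible component of $X'$ contains two non-isomorphic pairs. An irreducible curve in $X'$ through both meets every class in a finite set. Let $Y$ be a nonempty smooth affine open subset of this curve.

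We obtain representations $\rho:R\to M_p(K[Y])$ and $\sigma:R\to M_q(K[Y])$. Their images cannot both be finite-dimensional, since a finite-dimensional algebra has only finitely many simple modules. Embed $K[Y]$ in its completion $O$ at a point. The minors defining $X'$ vanish in $K[Y]$, so the resulting $R_F$-modules satisfy $\dim\operatorname{Ext}^1>\dim\operatorname{Hom}$. This contradicts Lemma 7. ∎

Now fix $d$. Let $\Sigma$ be the set of simple modules that occur in an exceptional pair whose members both have dimension at most $d$. It is finite by Lemma 8. Put $\Lambda=R/\mathfrak a_\Sigma^d$, a finite-dimensional tame algebra.

Let $M$ be indecomposable of dimension $d$. If all its composition factors lie in $\Sigma$, then $M$ is a $\Lambda$-module. By (F1), these modules are covered by finitely many curves.

Otherwise $M$ has a composition factor $S\notin\Sigma$. There are no non-split extensions, in either direction, between $S$ and any other simple module of dimension at most $d$. Since $M$ is indecomposable, all its composition factors are isomorphic to $S$. Moreover $\dim\operatorname{Ext}^1(S,S)\le1$, so $R/(\operatorname{ann}S)^d$ is Morita equivalent to some $K[t]/(t^k)$. Hence $M$ is determined up to isomorphism by $S$ and $d$.

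It remains to cover these modules by curves. Let $\mathcal U\subseteq\operatorname{Rep}_d(R)$ be the set of indecomposable modules that are not $\Lambda$-modules. It is constructible. Let
$$\chi:\operatorname{Rep}_d(R)\to\operatorname{Rep}_d(R)/\!/GL_d$$
be the affine quotient. Two modules have the same image under $\chi$ exactly when they have the same composition factors, counted with multiplicity [Ar]. By the previous paragraph, $\chi$ separates the isomorphism classes in $\mathcal U$.

For $n$ dividing $d$, let $Z_n\subseteq\operatorname{Rep}_n(R)$ be the open set of simple modules outside $\Sigma$. Its tangent space at $S$ embeds in $\operatorname{Der}(S,S)$, so (5) gives $\dim Z_n\le n^2$. The nonempty fibres of the morphism $S\mapsto\chi(S^{d/n})$ on $Z_n$ are $GL_n$-orbits, of dimension $n^2-1$. Its image therefore has dimension at most one. These finitely many images cover $\chi(\mathcal U)$, so $\dim\chi(\mathcal U)\le1$.

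For each one-dimensional component of the closure of $\chi(\mathcal U)$, choose a smooth affine locally closed curve in $\mathcal U$ that dominates it. The images of these finitely many curves miss only finitely many points of $\chi(\mathcal U)$. So the curves meet all but finitely many isomorphism classes in $\mathcal U$. The remaining classes are covered by constant families. This proves (T). ∎
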